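\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dv}{div}

\title{Sharp Partial Symmetry for\\ Singular $Q$-curvature Equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

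\begin{document}
\maketitle

\begin{abstract}
We ask how much rotational symmetry a normal solution of
\[
 (-\Delta)^{n/2}u=(n-1)!\,|x|^{n\gamma}e^{nu}\quad\hbox{in }\R^n
\]
can lose when $\gamma>0$ is arbitrary. We show that every normal solution is a function of $|x|$ and of at most $\gamma+C(1+\gamma)^2/n$ linear coordinates, where $C$ is an absolute constant. If $n\ge C(1+\gamma)^2$, the number of coordinates is strictly less than $\gamma$. This bound is optimal: for noninteger $\gamma$, every nonnegative integer below $\gamma$ is attained. Finally, as $\gamma$ decreases to an integer $k$, the solutions which need $k$ coordinates concentrate at the vertices of a regular $k$-simplex.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $n\ge3$, $\gamma>0$ and $\alpha:=1+\gamma$. Our subject is the equation
\begin{equation}\label{eq:main}
 (-\Delta)^{n/2}u=(n-1)!\,|x|^{n\gamma}e^{nu}\quad\hbox{in }\R^n,
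 \qquad \int_{\R^n}|x|^{n\gamma}e^{nu}\dd x<\infty .
\end{equation}
It says that the metric $|x|^{2\gamma}e^{2u}|\mathrm dx|^2$, which has a conical point at the origin, has constant $Q$-curvature. A solution is \emph{normal} if
\[
 u(x)=\frac{2}{|\Sph^n|}\int_{\R^n}\log\frac{1+|x'|}{|x-x'|}\,|x'|^{n\gamma}e^{nu(x')}\dd x'+\mathrm{const}.
\]
Hyder--Mancini--Martinazzi \cite{HMM} proved that the volume of a normal solution is $\alpha|\Sph^n|$, and that a radial one always exists.

For $\gamma=0$ the normal solutions are the round metrics \cite{Lin,WX}. In the plane, Prajapat--Tarantello \cite{PT} found all solutions, and nonradial ones appear for $\gamma>0$ only when $\gamma$ is an integer. For $n=4$ and $-1<\gamma<0$, radial symmetry is due to Ahmedou--Wu--Zhang \cite{AWZ}.

The starting point of this paper is the work of Li--Li--Wei--Yang \cite{LLWY}. They proved that normal solutions are Kelvin symmetric, that the radial one is unique up to dilation, and that there are no others when $\gamma>0$ is small. They also found nonradial branches which bifurcate from the radial solution at parameters $\alpha_{n,k}>n-1$. These parameters are not explicit, and the first one is not an integer for $n\ge4$. Two questions remain. Where does symmetry really break? And, once it has broken, what can be said about \emph{all} normal solutions?

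We answer both questions in high dimensions, and find that the integers govern the problem after all. Define the \emph{rank} $d(u)$ as the least integer $d$ for which $u$ is invariant under the orthogonal group $O(E)$ of some subspace $E\subset\R^n$ of codimension $d$. After a rotation,
\[
 u=u(x_1,\dots,x_d,|x|).
\]
Rank zero means that $u$ is radial, and rank at most one means that it is axially symmetric.

\begin{theorem}\label{thm:rank}
There is an absolute constant $C_0$ such that, for all $n\ge3$ and $\gamma>0$, every normal solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:rank1}
 d(u)\le\gamma+C_0\frac{\alpha^2}{n}.
\end{equation}
If $n\ge C_0\alpha^2$, then
\begin{equation}\label{eq:rank2}
 d(u)<\gamma .
\end{equation}
\end{theorem}

Since $d(u)\le n$, \eqref{eq:rank1} bounds the rank by a constant multiple of $\alpha$ in every dimension. No assumption is made on the energy, the Morse index or the size of $u$.

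The proof has two independent parts. Both concern the matrix $M$ of angular second moments of the volume measure. First we show that $u$ is rotationally symmetric in the span of the eigenvectors of $M$ with small eigenvalues. We move spheres inside each cross-section of the cylinder. The equation has the wrong monotonicity for this, but the bad term is outweighed by the first two terms in the expansion of the logarithmic kernel, which can be computed from moments. Then we show that the remaining eigenvalues are at least $1/\gamma$, up to a small error. As $\operatorname{tr}M=1$, this limits their number. Here we use the fact that the linearized operator has a positive ground state among Kelvin-odd functions. Neither part needs a quantitative bound on the density. This is essential, because solutions blow up at the values of $\gamma$ where \eqref{eq:rank2} is sharp.

The next theorem shows that \eqref{eq:rank2} is the only restriction on the rank.

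\begin{theorem}\label{thm:exist}
Let $n\ge C_0\alpha^2$ and suppose that $\gamma$ is not an integer. For every integer $k$ with $0\le k<\gamma$, equation \eqref{eq:main} has a normal solution of rank exactly $k$.
\end{theorem}

These solutions are obtained by a mountain pass among functions with the symmetries of a regular simplex. They exist for $\alpha<n-1$, before the first bifurcation from the radial solution. The first two cases of the two theorems read as follows.

\begin{corollary}
Let $n\ge 16C_0$. Every normal solution is radial if $0<\gamma\le1$, and axially symmetric if $0<\gamma\le2$. Neither range can be enlarged.
\end{corollary}

Our last result describes how a new rank is born.

\begin{theorem}\label{thm:simplex}
Let $k\ge1$ be an integer and $n\ge C_0(k+2)^2$. Let $u_j$ be normal solutions of rank $k$ with parameters $\gamma_j\downarrow k$. After dilations, and along a subsequence,
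\[
 |x|^{n\gamma_j}e^{nu_j}\dd x\rightharpoonup|\Sph^n|\sum_{i=0}^k\delta_{p_i},
\]
where $p_0,\dots,p_k\in\Sph^{n-1}$ are the vertices of a regular $k$-simplex centered at the origin.
\end{theorem}

This is a higher-dimensional counterpart of non-simple blow-up in the plane, where the bubbles form a regular polygon \cite{KL,BT}.

\begin{remark}
The constant $C_0$ is effective, but the value given by the proof is large. In particular we do not settle the symmetry threshold in low dimensions such as $n=4$. Also, the upper bound \eqref{eq:rank2} includes integer $\gamma$, while the existence statement does not.
\end{remark}

The closest earlier results concern the mean field equation for $Q$-curvature on $\Sph^n$, which has no conical points. When its mass is at most twice that of the round sphere, rigidity was proved by Gui--Moradifam \cite{GM} for $n=2$. For $n\ge3$ it was proved by Gui--Li--Wei--Ye \cite{GLWY} for stable solutions and by Gui--Hu--Li--Wei--Xie--Ye \cite{GHLWXY} in general. That range corresponds to $\gamma\le1$ here. We take from \cite[Lemma~3.7]{GLWY} the idea of estimating a second moment matrix by the Cauchy--Schwarz inequality with weight $1-\xi\cdot\xi'$. It is applied there to a coordinate function and the volume measure, and here to a quotient of two derivatives of the solution and a ground state measure. Moving planes for integral equations go back to Chen--Li--Ou \cite{CLO}. The existence proof follows the scheme of Struwe--Tarantello \cite{ST}.

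Section~\ref{sec:prelim} fixes the notation and recalls what we need from \cite{LLWY}. Section~\ref{sec:odd} estimates the eigenvalues of $M$. Section~\ref{sec:sym} contains the symmetry argument and the proof of Theorem~\ref{thm:rank}. Theorems~\ref{thm:exist} and~\ref{thm:simplex} are proved in Section~\ref{sec:exist}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Normal solutions on the cylinder}
For a normal solution $u$ and $(t,\omega)\in\R\times\Sph^{n-1}$, put
\[
 V(t,\omega)=u(e^t\omega)+\alpha t,\qquad p=\frac{e^{nV}}{\alpha|\Sph^n|},\qquad
 \mathrm d\mu=p\dd t\dd\omega,\qquad \av F=\int F\dd\mu .
\]
Given two points $(t,\omega)$ and $(s,\eta)$, write
\[
 A=\cosh(t-s),\qquad D=A-\omega\cdot\eta .
\]
Whenever $(t,\omega)$ is held fixed, brackets denote integration in $(s,\eta)$. For a unit vector $e$ we abbreviate $\omega_e=\omega\cdot e$.

The following facts are contained in \cite[Theorem~1.1]{HMM} and \cite[Theorem~1.1, Lemmas~2.1 and~2.2, Section~3]{LLWY}. The monotonicity in (b) is established there in the course of the proof of Kelvin symmetry.

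\begin{proposition}\label{prop:known}
After a dilation of $u$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu$ is a probability measure, $p=O(e^{-n\alpha|t|})$, and $V=\mathrm{const}-\alpha\av{\log D}$.
\item $V$ is even in $t$ and nonincreasing for $t>0$.
\item $\av{\omega\cosh t}=0$.
\end{enumerate}
\end{proposition}

Dilations do not change the rank, so we always use this normalization. The three objects that we study are
\[
 M=\av{\omega\otimes\omega},\qquad \eps=\av{\sinh^2t},\qquad \K F(t,\omega)=-n\alpha\av{F\log D}.
\]
The matrix $M$ is positive definite with trace one. The number $\eps>0$ measures the spread of $\mu$ along the cylinder. The operator $I-\K$ is the linearization of the equation in (a).

\begin{lemma}\label{lem:avg}
Fix $t$. There are functions $g_1,g_2,g_3$ of $s$, with $|g_1|,|g_2|\le2\sinh^2s$ and $|g_3|\le\sinh^2s$, such that
\[
 \av{\eta A^{-j}}=\av{\eta g_j}\quad(j=1,2),\qquad
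 \av{\eta_e(z\cdot\eta)A^{-2}}=\av{\eta_e(z\cdot\eta)g_3}
\]
whenever $e$ is an eigenvector of $M$ and $z\perp e$. In particular $|\av{\eta A^{-j}}|\le2\eps$.
\end{lemma}

\begin{proof}
Since $\mu$ is even in $s$, we may replace $A^{-j}$ by $a_j=\frac12(\sech^j(t-s)+\sech^j(t+s))$. The second derivative of $\sech^j$ is bounded by $2$, so $|a_j-\sech^jt|\le s^2\le\sinh^2s$. Take $g_j=a_j-\sech^jt\cosh s$ and $g_3=a_2-\sech^2t$. Now use Proposition~\ref{prop:known}(c) and $z\cdot Me=0$.
\end{proof}

\subsection{The equation on the sphere}
We identify the cylinder with $\Sph^n$ minus two poles by
\[
 \xi=(y_0,y)=(\tanh t,\ \omega\sech t),\qquad r=|y|=\sech t .
\]
Then $1-\xi\cdot\xi'=rr'D$, and the normalized surface measure $\mathrm d\xi$ is a multiple of $r^n\dd t\dd\omega$. Thus Proposition~\ref{prop:known}(a) says that $\mu=\rho\dd\xi$, where $\rho$ is bounded and
\begin{equation}\label{eq:sphere}
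 \rho=c\,r^{n\gamma}e^{w},\qquad w(\xi)=-n\alpha\int\log(1-\xi\cdot\xi')\dd\mu(\xi').
\end{equation}
Here $nV=w+n\alpha\log r+\mathrm{const}$. Reversing the computation, every bounded probability density which satisfies \eqref{eq:sphere} comes from a normal solution.

As $n\ge3$ and $\rho$ is bounded, $w\in C^2(\Sph^n)$. Hence the first and second derivatives of $V$ are bounded on the cylinder. These bounds depend on $u$ and will only be used qualitatively.

\section{The linearized operator on Kelvin-odd functions}\label{sec:odd}
In this section we differentiate the equation along two vector fields which are odd in $t$. The first gives a positive ground state of $I-\K$. The second gives a function whose energy can be computed exactly.

\subsection{An energy identity}
Define a bounded even function $\psi\ge0$ and a measure $\nu$ by
\[
 \partial_tV=-y_0\psi,\qquad \mathrm d\nu=ny_0^2\psi\dd\mu=-y_0\,\partial_tp\dd t\dd\omega .
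\]
Integration by parts gives $\int F\dd\nu=\av{\partial_t(y_0F)}$. In particular,
\begin{equation}\label{eq:numoments}
 \nu_0:=\int\mathrm d\nu=\av{r^2},\quad
 \int y\dd\nu=\av{(1-2y_0^2)y},\quad
 \int y_e^2\dd\nu\le\av{\omega_e^2},\quad
 \int\frac{\mathrm d\nu}{r^2}=1+2\eps .
\end{equation}
Symmetrizing the kernel of $\K$ in $y_0'$, we find that for $F$ even in $t$,
\begin{equation}\label{eq:Gamma}
 \K(y_0\psi F)=\alpha y_0\int\Gamma(\xi,\xi')F(\xi')\dd\nu(\xi'),\qquad
 \Gamma=\frac1{y_0y_0'}\artanh\frac{y_0y_0'}{1-y\cdot y'}\ge\frac1{1-y\cdot y'} .
\end{equation}
Differentiating Proposition~\ref{prop:known}(a) in $t$ gives $\partial_tV=\K\partial_tV$. This means that
\begin{equation}\label{eq:psi}
 \psi=\alpha\int\Gamma\dd\nu\ge\frac{\alpha\nu_0}2>0 .
\end{equation}

Next fix a unit vector $e\in\R^n$. Let $\Omega$ be the rotation field on $\Sph^n$ with $\Omega y_0=-y_e$ and $\Omega y=y_0e$. Define an even function $h$ by
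\[
 ny_0\psi h=\Omega\log\rho=\Omega w+n\gamma\frac{y_0y_e}{r^2}.
\]
Since $\Omega w$ is $C^1$ and odd, $h=O(1/r)$, and so $h\in L^2(\nu)$. Moreover $h\dd\nu=y_0\,\Omega\rho\dd\xi$. Therefore $\int Fh\dd\nu=-\av{\Omega(y_0F)}$, and
\begin{equation}\label{eq:hmoments}
 \int h\dd\nu=\av{y_e},\qquad
 \int yh\dd\nu=\av{y_ey}-\av{y_0^2}e,\qquad
 \int\frac{y_e}{r^2}h\dd\nu=\av{\omega_e^2\cosh2t}-\eps .
\end{equation}
There are no boundary terms at the poles, because $n\ge3$.

\begin{lemma}\label{lem:energy}
For every unit vector $e$,
\begin{equation}\label{eq:energy}
 \frac\alpha2\iint\Gamma(\xi,\xi')\bigl(h(\xi)-h(\xi')\bigr)^2\dd\nu\dd\nu
 =\gamma\left(\av{\omega_e^2\cosh2t}-\eps\right).
\end{equation}
\end{lemma}

\begin{proof}
The kernel in \eqref{eq:sphere} is rotation invariant, so $\Omega w=\K(\Omega\log\rho)$. By \eqref{eq:Gamma} and \eqref{eq:psi}, this reads
\[
 \alpha\int\Gamma(\xi,\xi')\bigl(h(\xi)-h(\xi')\bigr)\dd\nu(\xi')=\gamma\frac{y_e}{r^2}.
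\]
Multiply by $h$, integrate against $\nu$, symmetrize, and use \eqref{eq:hmoments}. All integrals converge absolutely, since $\alpha\iint\Gamma h(\xi)^2\dd\nu\dd\nu=\int\psi h^2\dd\nu<\infty$.
\end{proof}

\subsection{The eigenvalues of $M$}
\begin{proposition}\label{prop:M}
The following hold for every normal solution.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sum of any $j$ eigenvalues of $M$ is at least $(j-2)\eps$.
\item $\alpha\eps\le12/n$.
\item Every eigenvalue $m$ of $M$ satisfies $\gamma m\ge1-27\alpha\eps/m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The left side of \eqref{eq:energy} is nonnegative, so $\av{\omega_e^2}\ge\eps-2\av{\omega_e^2\sinh^2t}$. Summing over $j$ orthonormal eigenvectors gives (i).

The case $j=n$ shows that $\eps\le1$. By Jensen's inequality, $\nu_0\ge1/(1+\eps)\ge\max\{\frac12,1-\eps\}$. Hence \eqref{eq:numoments} and \eqref{eq:psi} give
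\[
 3\ge1+2\eps=n\av{\psi\sinh^2t}\ge\frac{n\alpha\eps}4,
\]
which is (ii).

To prove (iii), let $Me=me$ and $\delta=\eps/m$. We may assume $\delta\le1/27$, and we note that $\eps\le\delta$. Let $f$ be $h$ minus its $\nu$-mean, and put
\[
 N=\int f^2\dd\nu,\qquad v=\int yf\dd\nu .
\]
Proposition~\ref{prop:known}(c) gives $|\av y|=|\av{\omega(\sech t-\cosh t)}|\le\eps$. Also $\av{y_0^2}\le\eps$ and $\av{y_ey}=me-\av{y_0^2\omega_e\omega}$. Thus \eqref{eq:numoments} and \eqref{eq:hmoments} yield
\[
 \Bigl|\int y\dd\nu\Bigr|\le3\eps,\qquad |v-me|\le4\eps,\qquad
 N\ge\frac{(v\cdot e)^2}{m}\ge m(1-8\delta).
\]
Write $f'=f(\xi')$. Expanding the squares, we get
\[
 \iint(f-f')^2\dd\nu\dd\nu=2\nu_0N,\qquad
 \iint(f-f')^2(1-y\cdot y')\dd\nu\dd\nu\le2(1+3\eps)N+2|v|^2 .
\]
The Cauchy--Schwarz inequality and the lower bound for $\Gamma$ in \eqref{eq:Gamma} now give
\[
 \frac12\iint\Gamma(f-f')^2\dd\nu\dd\nu\ge\frac{\nu_0^2N^2}{(1+3\eps)N+|v|^2}
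 \ge\frac m{1+m}\cdot\frac{(1-\delta)^2(1-8\delta)^2}{(1+4\delta)^2}.
\]
In the last step we used that the middle expression increases with $N$. The right side of \eqref{eq:energy} is at most $\gamma(m+\eps)=\gamma m(1+\delta)$. Consequently $\gamma(1+m)\ge\alpha(1-27\delta)$. Since $\alpha-\gamma=1$, this is (iii).
\end{proof}

\section{Partial symmetry}\label{sec:sym}
We call an eigenvalue $m$ of $M$ \emph{small} if $\alpha m\le1/100$. In Subsections~\ref{ss:refl} and~\ref{ss:rot} we assume that $n\ge1200$. By Proposition~\ref{prop:M}(ii), we then also have $\alpha\eps\le1/100$.

\subsection{Reflection symmetry}\label{ss:refl}
Let $e$ be a unit eigenvector of $M$ with a small eigenvalue $m$. We parametrize the meridians through $\pm e$ by
\[
 \omega=e\tanh\sigma+\zeta\sech\sigma,\qquad \sigma\in\R,\quad\zeta\in\Sph^{n-1}\cap e^\perp .
\]
In these coordinates $\mathrm d\mu=P\dd t\dd\sigma\dd\zeta$, where $P=p\,\sech^{n-1}\sigma$.

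\begin{proposition}\label{prop:refl}
$P$ is even in $\sigma$ and nonincreasing for $\sigma>0$. In particular, $u$ is symmetric in the hyperplane $e^\perp$.
\end{proposition}

\begin{proof}
For $\ell,a>0$ set
\[
 \Delta_\ell(t,\zeta,a)=\frac1{2n}\log\frac{P(t,\ell-a,\zeta)}{P(t,\ell+a,\zeta)},\qquad
 \lambda=\tanh\ell,\quad T=\tanh a,\quad b=\lambda T .
\]
We say that $\ell$ is \emph{good} if $\Delta_\ell\ge0$ everywhere, both for $e$ and for $-e$ in place of $e$. It suffices to show that every $\ell>0$ is good. This gives the monotonicity, and letting $\ell\downarrow0$ gives the evenness.

\medskip\noindent\textbf{Step 1: Reduction to an estimate.}
For some $C_u$ we have $|\partial_\sigma V|\le C_u\sech\sigma$. Let $\ell$ be large. If $a\le\ell/2$, then $\partial_\sigma\log P<0$ on $[\ell-a,\ell+a]$. If $a>\ell/2$, then
\[
 \frac{\cosh(\ell+a)}{\cosh(\ell-a)}\ge\frac{\cosh(3\ell/2)}{\cosh(\ell/2)}
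\]
is large, while $V$ oscillates by at most $\pi C_u$ along a meridian. So large $\ell$ are good.

The good set is closed in $(0,\infty)$. Since $\partial_\sigma\log P$ and $\partial_\sigma^2\log P$ are bounded, $|\partial_\ell\Delta_\ell|\le C_u'\tanh a$. The good set is therefore also open, once we prove that
\begin{equation}\label{eq:goal}
 \Delta_\ell\ge b/6\qquad\hbox{whenever $\ell$ is good}.
\end{equation}
From now on $\ell$ is good and $(t,\zeta,a)$ is fixed.

\medskip\noindent\textbf{Step 2: A formula for $\Delta_\ell$.}
Let $z=\zeta\sech\ell\sech a$. Then $|z|^2=(1-\lambda^2)(1-T^2)\le(1-b)^2$, so
\begin{equation}\label{eq:zb}
 |z|\le1-b^2,\qquad 1-\lambda^2\le1-b^2 .
\end{equation}
The points with $\sigma=\ell\pm a$ are
\begin{equation}\label{eq:pm}
 \omega^\pm=\frac{(\lambda\pm T)e+z}{1\pm\lambda T}.
\end{equation}
They satisfy $(1\pm b)(A-\omega^\pm\cdot\eta)=(A-\lambda\eta_e-z\cdot\eta)(1\pm TZ)$, where
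\[
 Z=\frac{A\lambda-\eta_e}{A-\lambda\eta_e-z\cdot\eta}.
\]
The denominator is positive because $|\lambda e+z|<1$. Hence $|TZ|<1$ almost everywhere. Since $\cosh(\ell+a)/\cosh(\ell-a)=(1+b)/(1-b)$, Proposition~\ref{prop:known}(a) gives
\begin{equation}\label{eq:Delta}
 \Delta_\ell=\alpha\bigl(\av{\artanh(TZ)}-\artanh b\bigr)+\frac{n-1}n\artanh b .
\end{equation}
We will also use the algebraic identity
\begin{equation}\label{eq:Z}
 Z=Z_0(1+q)+Zq^2,\qquad Z_0=\frac{A\lambda-\eta_e}{A-\lambda\eta_e},\qquad q=\frac{z\cdot\eta}{A-\lambda\eta_e},
\end{equation}
in which $|Z_0|\le1$ and $|q|\le1$.

\medskip\noindent\textbf{Step 3: Terms with a sign.}
For $\eta_e<\lambda$, let $\eta^*$ be the image of $\eta$ under $\sigma\mapsto2\ell-\sigma$, and let $F^*(s,\eta)=F(s,\eta^*)$. Since $\ell$ is good, $P\ge P^*$ on $\{\eta_e<\lambda\}$. Consequently
\begin{equation}\label{eq:pair}
 F\ge0\ \hbox{ and }\ F+F^*\ge0\ \hbox{ on }\{\eta_e<\lambda\}\quad\Longrightarrow\quad\av F\ge0 .
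\end{equation}
Writing $\eta$ and $\eta^*$ in the form \eqref{eq:pm}, we see that for some $\theta\in(0,1)$,
\[
 \lambda-\eta^*_e=-\theta(\lambda-\eta_e),\qquad 1-\lambda\eta^*_e=\theta(1-\lambda\eta_e),\qquad z\cdot\eta^*=\theta\,z\cdot\eta .
\]
With $\kappa=A-1\ge0$ and $B=1-\lambda\eta_e-z\cdot\eta>0$, it follows that
\[
 Z=\frac{\lambda-\eta_e+\kappa\lambda}{B+\kappa}>0,\qquad
 Z^*=\frac{-(\lambda-\eta_e)+\kappa\lambda/\theta}{B+\kappa/\theta}\ge-Z,\qquad
 |q^*|=\frac{|z\cdot\eta|}{1-\lambda\eta_e+\kappa/\theta}\le|q| .
\]
Let $\Phi$ be the odd function with $\Phi'(x)=1/(1-\min\{x^2,b^2\})$. Then $\artanh-\Phi$ is odd and nondecreasing. Two applications of \eqref{eq:pair} give
\begin{equation}\label{eq:signs}
 \av{\artanh(TZ)}\ge\av{\Phi(TZ)},\qquad \av{Zq^2}\ge0 .
\end{equation}
For later use, note that on $[-1,1]$,
\begin{equation}\label{eq:Phi}
 \Phi(x)\ge\artanh b+\frac{x-b}{1-b^2},\qquad |\Phi(x)|\le\artanh b+1 .
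\end{equation}

\medskip\noindent\textbf{Step 4: Expansion in $\eta_e$.}
Let $\tau=\eta_e/A$ and $R=Z_0(1+q)-\lambda$. Define
\[
 R_1=-(1-\lambda^2)\tau+\frac{z\cdot\eta}A\bigl(\lambda-(1-2\lambda^2)\tau\bigr).
\]
A direct calculation gives
\[
 R-R_1=-\lambda\tau^2\left[\frac{1-\lambda^2}{1-\lambda\tau}
 +\frac{z\cdot\eta}A\cdot\frac{2-3\lambda^2-(1-2\lambda^2)\lambda\tau}{(1-\lambda\tau)^2}\right].
\]
By \eqref{eq:zb}, we have $|R|\le3$, $|R_1|\le3(1-b^2)$ and
\begin{equation}\label{eq:rem}
 |R-R_1|\le14\lambda\eta_e^2(1-b^2)\qquad\hbox{if }\lambda\tau\le\tfrac12 .
\end{equation}
We claim that
\begin{equation}\label{eq:point}
 \Phi(TZ)\ge(1-40\eta_e^2)\artanh b+\frac T{1-b^2}\bigl(R_1+\mathbf 1_{\{b\le1/2\}}Zq^2\bigr).
\end{equation}
Recall from \eqref{eq:Z} that $TZ-b=T(R+Zq^2)$. There are three cases.
\begin{itemize}
\item Suppose $b\le\frac12$. If $\lambda\tau>\frac12$, then $\lambda\eta_e^2>\frac14$, so $|R-R_1|\le6\le32\lambda\eta_e^2(1-b^2)$. By \eqref{eq:rem}, this bound holds everywhere. Now use the first inequality in \eqref{eq:Phi} and $b\le\artanh b$.
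\item Suppose $b>\frac12$ and $\eta_e\le\frac12$. Then $\eta_e<\lambda$, so $Zq^2\ge0$. Use \eqref{eq:rem} and the first inequality in \eqref{eq:Phi}.
\item Suppose $b>\frac12$ and $\eta_e>\frac12$. The right side of \eqref{eq:point} is at most $3-9\artanh b\le-1-\artanh b$. Use the second inequality in \eqref{eq:Phi}.
\end{itemize}
This proves the claim. Integrating it and using \eqref{eq:signs}, we obtain
\begin{equation}\label{eq:almost}
 \av{\artanh(TZ)}\ge(1-40m)\artanh b+\frac T{1-b^2}\av{R_1}.
\end{equation}

\medskip\noindent\textbf{Step 5: The moments.}
Let $\chi(\sigma)$ be $\tanh\sigma$ or $\tanh\sigma\sech\sigma$. It is odd, nonnegative for $\sigma>0$, and $|\chi|,|\chi'|\le1$. Since $\ell$ is good, on every meridian
\[
 \int\chi(\sigma-\ell)P\dd\sigma\le0\le\int\chi(\sigma+\ell)P\dd\sigma .
\]
Hence $|\int\chi P\dd\sigma|\le\min\{\ell,1\}\int P\dd\sigma\le2\lambda\int P\dd\sigma$. Thus $|\av{\chi g}|\le2\lambda\av{|g|}$ for every function $g$ which is constant on meridians. Lemma~\ref{lem:avg} now yields
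\[
 |\av{\eta_eA^{-1}}|\le4\lambda\eps,\qquad
 |\av{(z\cdot\eta)A^{-1}}|\le2|z|\eps,\qquad
 |\av{\eta_e(z\cdot\eta)A^{-2}}|\le2\lambda|z|\eps .
\]
By \eqref{eq:zb}, $|\av{R_1}|\le8\lambda\eps(1-b^2)$. Inserting this and \eqref{eq:almost} in \eqref{eq:Delta}, we conclude that
\[
 \Delta_\ell\ge\Bigl(\frac{n-1}n-40\alpha m-8\alpha\eps\Bigr)\artanh b\ge\frac b6 .
\]
This is \eqref{eq:goal}.
\end{proof}

\subsection{Rotational symmetry}\label{ss:rot}
Reflections in the eigendirections may generate only a finite group. To obtain all rotations, we show that the corresponding derivatives of $V$ vanish.

\begin{proposition}\label{prop:rot}
Let $E$ be the sum of the eigenspaces of $M$ with small eigenvalues. Then $u$ is invariant under $O(E)$.
\end{proposition}

\begin{proof}
Let $e,f$ be orthonormal eigenvectors with small eigenvalues $m,m_f$. Let $\phi$ be the derivative of $V$ along the rotation in the plane of $e$ and $f$. It is bounded and satisfies $\phi=\K\phi$. By Proposition~\ref{prop:refl}, it is odd in $\omega_e$ and odd in $\omega_f$. It is enough to prove that $\phi=0$.

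Write $\omega'=\omega-\omega_ee$. On functions which are odd in $\omega_e$,
\[
 \K F=n\alpha\av{F\artanh\frac{\omega_e\eta_e}{A-\omega'\cdot\eta'}}=\K_0F+\K_1F,\qquad
 \K_0F:=n\alpha\av{F\,\omega_e\eta_e\Bigl(\frac1A+\frac{\omega'\cdot\eta'}{A^2}\Bigr)}.
\]
We have
\begin{equation}\label{eq:tangent}
 \frac1{A-c}\ge\frac1A+\frac c{A^2}\qquad(c<A).
\end{equation}
So the symmetric kernel of $\K_1$ has the sign of $\omega_e\eta_e$.

We next construct a supersolution for $\K_1$. Let $Y=\nabla_\omega\omega_e=\partial_\sigma$ and
\[
 \Psi=-\frac1n\partial_\sigma\log P=\frac{n-1}n\omega_e-YV .
\]
By Proposition~\ref{prop:refl}, $\Psi$ is odd in $\omega_e$ and $\omega_e\Psi\ge0$. Integration by parts gives
\begin{equation}\label{eq:ibp}
 n\av{F\Psi}=\av{YF}.
\end{equation}
Apply $Y$ to Proposition~\ref{prop:known}(a). Using \eqref{eq:ibp} and $(Y_\omega+Y_\eta)(\omega\cdot\eta)=(\omega_e+\eta_e)(1-\omega\cdot\eta)$, we find
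\begin{equation}\label{eq:Psi}
 \Psi=\K\Psi+\frac{n-1}n\omega_e-\alpha\av{(\omega_e+\eta_e)\Bigl(1-\frac{A-1}D\Bigr)}.
\end{equation}
Let $\omega_e>0$. Since $\mu$ is symmetric in $e^\perp$, we have $\av{\eta_e}=0$ and $\av{\eta_e(A-1)/D}\ge0$. By \eqref{eq:tangent} and Lemma~\ref{lem:avg},
\[
 \av{1-\frac{A-1}D}\le\av{\frac1A-\omega\cdot\eta\Bigl(\frac1A-\frac1{A^2}\Bigr)}\le\av{A^{-1}}+4\eps .
\]
On the other hand, \eqref{eq:ibp} and Lemma~\ref{lem:avg} give
\[
 \K_0\Psi=\alpha\omega_e\av{\frac{1-\eta_e^2}A+\frac{(1-2\eta_e^2)\,\omega'\cdot\eta'}{A^2}}
 \ge\alpha\omega_e\bigl(\av{A^{-1}}-3m-2\eps\bigr).
\]
Substituting these estimates in \eqref{eq:Psi}, we obtain
\begin{equation}\label{eq:super}
 \Psi-\K_1\Psi\ge\Bigl(\frac{n-1}n-3\alpha m-6\alpha\eps\Bigr)\omega_e\ge\frac{\omega_e}2\qquad\hbox{for }\omega_e>0 .
\end{equation}
In particular $0<\omega_e/\Psi\le2$ for $\omega_e\ne0$. Put $I=\av{\phi^2\omega_e/\Psi}$.

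The Schur test with the function $\Psi$, together with \eqref{eq:super}, gives
\[
 \av{\phi\,\K_1\phi}\le\av{\phi^2\,\frac{\K_1\Psi}\Psi}\le\av{\phi^2}-\frac I2 .
\]
Since $\phi$ is odd in $\omega_f$, we have $\K_0\phi=n\alpha\,\omega_e\omega_f\av{\eta_e\eta_fA^{-2}\phi}$. By the Cauchy--Schwarz inequality and \eqref{eq:ibp},
\[
 \av{\phi\,\K_0\phi}\le n\alpha\av{|\omega_e\omega_f\phi|}^2\le n\alpha I\av{\omega_e\omega_f^2\Psi}
 =\alpha I\av{\omega_f^2(1-3\omega_e^2)}\le\alpha m_fI .
\]
Adding the two bounds and using $\phi=\K\phi$, we get $I/2\le\alpha m_fI\le I/100$. Hence $\phi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
\begin{proof}[Proof of Theorem \ref{thm:rank}]
Take $C_0\ge1200^2$. If $n<1200$, then \eqref{eq:rank1} follows from $d(u)\le n$. So let $n\ge1200$, and let $m_1,\dots,m_d$ be the eigenvalues of $M$ which are not small. Since $\operatorname{tr}M=1$, we have $d\le100\alpha$. By Proposition~\ref{prop:rot}, $d(u)\le d$. With $K=2700$, Proposition~\ref{prop:M}(iii) gives
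\begin{equation}\label{eq:large}
 \gamma m_i\ge1-K\alpha^2\eps,\qquad i=1,\dots,d .
\end{equation}
Summing over $i$ and using Proposition~\ref{prop:M}(ii), we get
\[
 d\le\gamma+dK\alpha^2\eps\le\gamma+1200K\frac{\alpha^2}n .
\]
This proves \eqref{eq:rank1} for $C_0\ge1200K$.

Now let $n\ge C_0\alpha^2$. By Proposition~\ref{prop:M}(i), the $n-d$ small eigenvalues add up to at least $(n-d-2)\eps$. So \eqref{eq:large} implies
\[
 \gamma\bigl(1-(n-d-2)\eps\bigr)\ge d\,(1-K\alpha^2\eps).
\]
Equivalently,
\[
 (\gamma-d)(1-K\alpha^2\eps)\ge\gamma\eps\,(n-d-2-K\alpha^2).
\]
By the choice of $C_0$, we have $K\alpha^2\eps\le\frac12$ and $n-d-2-K\alpha^2\ge n/2$. Therefore
\begin{equation}\label{eq:gap}
 \gamma-d\ge\tfrac12n\gamma\eps>0,
\end{equation}
and \eqref{eq:rank2} follows.
\end{proof}

\section{Solutions of prescribed rank}\label{sec:exist}
We work with the formulation \eqref{eq:sphere}. For the variational argument we must also allow the factor $\alpha$ in front of the potential to vary.

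\subsection{Compactness}
The first half of the next proof is the argument of Brezis--Merle \cite{BM}.

\begin{lemma}\label{lem:compact}
Let $\gamma_j\to\gamma>0$ and $\beta_j\to\alpha=1+\gamma$. Let $\mu_j$ be probability measures on $\Sph^n$ with bounded densities, even in $y_0$, such that
\[
 \mu_j=c_jr^{n\gamma_j}e^{w_j}\dd\xi,\qquad w_j=-n\beta_j\int\log(1-\xi\cdot\xi')\dd\mu_j(\xi').
\]
Along a subsequence, either $w_j$ converges uniformly, or $\alpha$ is an integer and $\mu_j$ converges weakly to the uniform probability measure on $\alpha$ distinct points.
\end{lemma}

\begin{proof}
Since $w_j\ge-n\beta_j\log2$, the $c_j$ are bounded. We may assume that $c_j\to c$ and $\mu_j\rightharpoonup\mu$. Let $S$ be the finite set of points at which $\mu$ has mass at least $1/(2\alpha)$.

A point outside $S$ is the center of a closed ball $B$ with $2\alpha\mu(B)<1$. On the concentric ball of half the radius, Jensen's inequality gives
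\[
 e^{qw_j(\xi)}\le\frac C{\mu_j(B)}\int_B|\xi-\xi'|^{-2nq\beta_j\mu_j(B)}\dd\mu_j(\xi').
\]
For some $q>1$, the right side has uniformly bounded integral in $\xi$. Thus the densities are bounded in $L^q_{\rm loc}(\Sph^n\setminus S)$. It follows that $w_j\to w=-n\alpha\int\log(1-\xi\cdot\xi')\dd\mu$ locally uniformly off $S$, and that $\mu=c\,r^{n\gamma}e^w\dd\xi$ there. If $S$ is empty, we are done.

Let $\xi_*\in S$ have mass $m_*$. For a smooth vector field $X$, integration by parts and symmetrization give
\begin{equation}\label{eq:virial}
 \int(\dv X+n\gamma_jX\log r)\dd\mu_j
 =n\beta_j\iint\frac{(X(\xi)-X(\xi'))\cdot(\xi-\xi')}{|\xi-\xi'|^2}\dd\mu_j\dd\mu_j .
\end{equation}
Take $X=-\chi_\delta\nabla(\xi_*\cdot\xi)$, where $\chi_\delta$ is a standard cutoff equal to one on $B_\delta(\xi_*)$ and supported in $B_{2\delta}(\xi_*)$. Both integrands are bounded uniformly in $\delta$. On $B_\delta\times B_\delta$, the integrand on the right equals $\frac12\xi_*\cdot(\xi+\xi')$. For small $\delta$, it is therefore continuous outside a $\mu\otimes\mu$-null set.

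Let $j\to\infty$ and then $\delta\to0$ in \eqref{eq:virial}. If $\xi_*$ is a pole, we get $n(1+\gamma)m_*=n\alpha m_*^2$. Then $m_*=1$, which contradicts evenness. So $\xi_*$ is not a pole, and we get $nm_*=n\alpha m_*^2$, that is, $m_*=1/\alpha$. Now $e^w$ is bounded below by a multiple of $|\xi-\xi_*|^{-2n}$, which is not integrable. Hence $c=0$, and $\mu$ consists of atoms of mass $1/\alpha$.
\end{proof}

\subsection{A mountain pass}
Split $\R^n=\R^k\oplus\R^{n-k}$, with $k\ge1$. Let $G$ be the product of $O(n-k)$ and the symmetry group of a regular simplex inscribed in the unit sphere of $\R^k$.

\begin{proposition}\label{prop:mp}
If $k+1<\alpha<n-1$ and $\alpha$ is not an integer, then \eqref{eq:main} has a nonradial $G$-invariant normal solution.
\end{proposition}

We use three facts from \cite{LLWY} about the radial normal solution.
\begin{enumerate}[label=(R\arabic*)]
\item It is unique up to dilation, and $\partial_tV$ spans the bounded radial solutions of its linearized equation \cite[Theorem~1.2]{LLWY}.
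\item It minimizes $\int p\log p+\frac{n\alpha}2\iint\log D\dd\mu\dd\mu$ among radial probability densities \cite[Section~4.2]{LLWY}.
\item On functions of degree $j\ge2$ in $\omega$, the eigenvalues of $\K$ are at most $\alpha/(n-1)$. This follows from the trace formula in \cite[Proposition~5.3]{LLWY}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:mp}]
Let $\mathcal P$ be the critical GJMS operator of $\Sph^n$. On functions of mean zero, its inverse has kernel $-\log(1-\xi\cdot\xi')/(n-1)!$; see \cite[Lemma~3.2]{GLWY}. Let $\mathcal X$ be the space of functions in $H^{n/2}(\Sph^n)$ which have mean zero, are $G$-invariant and are even in $y_0$. On $\mathcal X$ define
\[
 \|w\|^2=\frac1{n!}\int w\mathcal Pw\dd\xi,\qquad
 \mathcal B(w)=\log\int r^{n\gamma}e^w\dd\xi-n\gamma\int\log r\dd\xi,\qquad
 J_\beta=\frac12\|w\|^2-\beta\mathcal B .
\]
By Jensen's inequality, $\mathcal B\ge0$. By Beckner's inequality $\log\int e^w\dd\xi\le\frac12\|w\|^2$ \cite{Beckner}, $\mathcal B$ is smooth and bounded on bounded sets, and $w\mapsto e^w$ is compact into $L^2$. Hence bounded Palais--Smale sequences have convergent subsequences. Up to an additive constant, a critical point of $J_\beta$ solves \eqref{eq:sphere} with $\beta$ in place of $\alpha$.

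\medskip\noindent\textbf{Step 1: The radial solution $w_0$ is a strict local minimum of $J_\alpha$.}
The second variation is $\|\phi\|^2-\alpha\av{(\phi-\av\phi)^2}$, a compact perturbation of the norm. Suppose it is not coercive on $\mathcal X$. Then there are $\kappa\ge1$ and a bounded function $F\ne0$, invariant under $G$ and even in $t$, with
\[
 \av F=0,\qquad \K F=\kappa F+\mathrm{const}.
\]
Each component $F_j$ of $F$ in spherical harmonics of $\omega$ satisfies an equation of the same form, with no constant if $j\ge1$. We have $F_1=0$ because $G$ fixes no nonzero vector. For $j\ge2$, $F_j=0$ by (R3). So $F$ is radial. The second derivative of the functional in (R2) along $(1+\delta F)\mu$ is $(1-\kappa)\av{F^2}$, which forces $\kappa=1$. By (R1), $F$ is a multiple of $\partial_tV$, which is odd. This is a contradiction.

\medskip\noindent\textbf{Step 2: $J_\alpha$ is unbounded below.}
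Let $f_\delta$ be the uniform probability density on the union of the $\delta$-balls around the $k+1$ vertices of the simplex, placed on the equator $\{y_0=0\}$. Put $w=\alpha\,n!\,\mathcal P^{-1}(f_\delta-1)\in\mathcal X$. Then $\|w\|^2=\alpha\int wf_\delta$. As $\delta\to0$,
\[
 \int wf_\delta=\frac{2n\alpha}{k+1}\log\frac1\delta+O(1),\qquad
 \int f_\delta\log f_\delta=n\log\frac1\delta+O(1).
\]
By Jensen's inequality, $\mathcal B(w)\ge\int wf_\delta-\int f_\delta\log f_\delta-O(1)$. Hence
\[
 J_\alpha(w)\le n\alpha\Bigl(1-\frac\alpha{k+1}\Bigr)\log\frac1\delta+O(1)\longrightarrow-\infty .
\]

\medskip\noindent\textbf{Step 3: Conclusion.}
By Steps 1 and 2, there are $w_1\in\mathcal X$ and $\delta_0>0$ such that, for all $\beta$ near $\alpha$, the mountain pass level $c_\beta$ between $w_0$ and $w_1$ satisfies
\[
 c_\beta\ge J_\alpha(w_0)+\delta_0>\max\{J_\beta(w_0),J_\beta(w_1)\}.
\]
We apply Struwe's monotonicity method in the form of \cite[Theorem~1.1]{Jeanjean}. It states that a family $\mathcal A-\beta\mathcal B$ of $C^1$ functionals with this geometry, with $\mathcal B\ge0$ and $\mathcal A$ coercive, has a bounded Palais--Smale sequence at level $c_\beta$ for almost every $\beta$. We obtain $\beta_j\to\alpha$ and critical points of $J_{\beta_j}$ at the levels $c_{\beta_j}$.

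Since $\alpha$ is not an integer, Lemma~\ref{lem:compact} shows that a subsequence converges uniformly. By the equation it also converges in $\mathcal X$. The limit $w$ gives a $G$-invariant normal solution, and $J_\alpha(w)>J_\alpha(w_0)$. By (R1), $w_0$ is the only radial solution which is even in $t$. So $w$ is not radial.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:exist} and \ref{thm:simplex}}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
The radial solution has rank zero. For $1\le k<\gamma$, let $u$ be given by Proposition~\ref{prop:mp}. Clearly $d(u)\le k$.

Since $M$ commutes with $G$, it equals $m'I$ on $\R^k$ and $m''I$ on $\R^{n-k}$. The eigenvalue $m''\le1/(n-k)$ is small. If $m'$ were small too, $u$ would be radial by Proposition~\ref{prop:rot}. So $m'\ne m''$. Now if $u$ is invariant under $O(E)$, then $E$ lies in an eigenspace of $M$. Hence $\dim E\le\max\{k,n-k\}=n-k$, and $d(u)=k$.
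\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
Normalize $u_j$ as in Proposition~\ref{prop:known}, and assume $\gamma_j\le k+1$. Let $d_j$ be the number of eigenvalues of $M_j$ which are not small. We showed that $k=d(u_j)\le d_j<\gamma_j$, so $d_j=k$. By \eqref{eq:gap}, $\eps_j\to0$.

Thus every weak limit of $\mu_j$ is supported on the equator, which corresponds to $\{|x|=1\}$. This excludes the first alternative in Lemma~\ref{lem:compact}. Hence, along a subsequence, $\mu_j$ tends to the uniform measure on $k+1$ unit vectors $p_0,\dots,p_k$.

Since $|\av y|\le\eps_j$, we have $\sum p_i=0$. By \eqref{eq:large}, the limit $\frac1{k+1}\sum p_i\otimes p_i$ of $M_j$ has $k$ eigenvalues which are at least $1/k$. Its trace is one, so they all equal $1/k$. The Gram matrix of the $p_i$ therefore has the eigenvalue $(k+1)/k$ with multiplicity $k$, and it annihilates $(1,\dots,1)$. These conditions determine it, and give $p_i\cdot p_{i'}=-1/k$ for $i\ne i'$. So the $p_i$ are the vertices of a regular simplex. Multiplying by the total volume $(1+\gamma_j)|\Sph^n|$ completes the proof.
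\end{proof}

\end{document}
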